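\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}\,}

\begin{document}
\title[The exact extinction rate of the Ricci flow in $\R^2$]{The exact extinction rate of maximal solutions to the Ricci flow in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be the maximal solution of $u_t=\Delta\log u$ in $\R^2$ with initial data of mass $4\pi T$. For compactly supported data we give an explicit function to which $u$ is asymptotic as $t\to T$, uniformly in the plane. In particular
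$$\max u(\cdot,t)\sim \frac{2e^2}{T\rho^2}\,(T-t)^2\,e^{-2T/(T-t)},$$
where $\rho$ depends only on the support of the data, and is its logarithmic capacity when the support is connected. This rate holds only for compactly supported data. For bounded data the relative error is never smaller than a multiple of $(T-t)^{\sqrt2-1}$. It has exactly this order when the data jump across a smooth boundary, and we compute its coefficient. We also obtain the corresponding expansions of the maximum curvature.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the extinction of solutions to the logarithmic fast diffusion equation
\begin{equation}\label{eqn-u}
\begin{cases}
u_t=\Delta\log u & \mbox{in } \R^2\times(0,T),\\
u(\cdot,t)\,dx\rightharpoonup\mu & \mbox{as } t\to0.
\end{cases}
\end{equation}
Here $\mu\neq0$ is a finite non-negative measure without atoms, for instance $\mu=u_0\,dx$ with $0\le u_0\in L^1(\R^2)$. The equation says that the metric $u\,|dx|^2$, whose scalar curvature is $R=-\Delta\log u/u$, moves by Ricci flow. We study the {\em maximal} solution, which is the only one defining a complete metric for $t>0$; see \cite{DD1,RVE,TY2,TY3}. It vanishes at time $T=\mu(\R^2)/4\pi$.

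King \cite{K} predicted by formal asymptotics that, for compactly supported data, $u$ looks like a cigar soliton in the {\em inner region} $(T-t)\log|x|\le T$ and like the cusp $2t/(|x|^2\log^2|x|)$ in the {\em outer region} $(T-t)\log |x|>T$. Daskalopoulos and Hamilton \cite{DH} proved that $R_{\max}(t)$ is comparable to $(T-t)^{-2}$. King's picture was confirmed for radial solutions by Daskalopoulos and del Pino \cite{DD2}, and for all bounded compactly supported data by Daskalopoulos and Sesum \cite{DS}. Hui \cite{H} extended it to a class of data with unbounded support.

The convergence to the cigar in \cite{DS} holds after a rescaling by the unknown quantity $u(0,t)$. What is proved there about this quantity is
$$-\frac{d}{dt}\log u(0,t)=R(0,t)=\frac{2T+o(1)}{(T-t)^2}.$$
Thus the size of $u$ and the radius of the cigar are determined only up to a factor $e^{o(1/(T-t))}$. We shall determine them up to a factor $1+o(1)$, and then find the optimal order of the error.

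The answer involves a conformal invariant of the support $K$ of $\mu$. Suppose that $K$ is compact, let $\Omega$ be the unbounded component of $\R^2\setminus K$, and let $h\,|dx|^2$ be the complete metric of Gauss curvature $-1$ on $\Omega$. There is a unique number $\rho=\rho(K)>0$ such that
\begin{equation}\label{eqn-rho}
h(x)=\frac{1+O(|x|^{-1})}{|x|^2\log^2(|x|/\rho)},\qquad |x|\to\infty .
\end{equation}
If $K$ is connected, $\rho$ is its logarithmic capacity; for a disc it is the radius. We set
\begin{equation}\label{eqn-U}
U(x,t)=\frac{8t}{(|x|^2+a(t))\,\log^2\big((|x|^2+a(t))/\rho^2\big)},\qquad a(t)=\rho^2e^{2t/(T-t)}.
\end{equation}

\begin{thm}[Extinction profile]\label{Mth1}
If $K$ is compact, then $u/U\to1$ uniformly on $\R^2$ as $t\to T$, and
\begin{equation}\label{eqn-R1}
R_{\max}(t)=\frac{2T}{(T-t)^2}+\frac{2+o(1)}{T-t}.
\end{equation}
Moreover, for every $\mu$,
\begin{equation}\label{eqn-rate}
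\lim_{t\to T}\ \frac{e^{2T/(T-t)}}{(T-t)^2}\ \sup_{\R^2}u(\cdot,t)=
\begin{cases}
2e^2/(T\rho^2) & \mbox{if $K$ is compact},\\
0 & \mbox{otherwise}.
\end{cases}
\end{equation}
\end{thm}

The inner and outer limits in \cite{DS} follow by rescaling \eqref{eqn-U}. Notice that, once the total mass is fixed, the limit \eqref{eqn-rate} does not depend on how the mass is distributed over $K$. The next term does, through the behavior of the data at the outer edge of $K$.

\begin{thm}[The second term]\label{Mth2}
Let $K$ be compact.

\noindent {\rm (i)} If $\mu=u_0\,dx$ with $u_0$ bounded, then
$$\liminf_{t\to T}\ (T-t)^{1-\sqrt2}\Big(\frac{u(0,t)}{U(0,t)}-1\Big)>0 .$$

\noindent {\rm (ii)} Assume that $\partial\Omega$ consists of finitely many disjoint smooth Jordan curves. Assume also that near $\partial\Omega$ the measure $\mu$ has a density, which satisfies
$$u_0(x)=(b(x')+o(1))\,|x-x'|^p\qquad\mbox{as } x\to\partial\Omega,\ x\notin\overline\Omega .$$
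Here $x'$ is the point of $\partial\Omega$ nearest to $x$, $p\ge0$, and $b$ is positive and continuous. Let $k\in(1,\sqrt2\,]$ be the positive root of
\begin{equation}\label{eqn-k}
k^2+\frac{p}{p+2}\,k=2,
\end{equation}
so that $k=\sqrt2$ when $p=0$. Then there is $\Gamma>0$ such that, uniformly on $\R^2$,
\begin{gather}
\frac{u(x,t)}{U(x,t)}=1+\Big(\frac{\Gamma\,a(t)}{|x|^2+a(t)}+o(1)\Big)(T-t)^{k-1},\label{eqn-u2}\\
R_{\max}(t)=\frac{2T}{(T-t)^2}+\frac2{T-t}+\frac{(k-1)\Gamma+o(1)}{(T-t)^{2-k}}.\label{eqn-R2}
\end{gather}
If $\partial\Omega$ is connected and $G=\log|x|+O(1)$ is the Green function of $\Omega$ with pole at infinity, then
\begin{equation}\label{eqn-Gamma}
\Gamma=\frac{\kappa_p\,T^{k(k-1)/2}}{\pi(k+1)}\int_{\partial\Omega}b^{-k/(p+2)}\,|\nabla G|^{k+1}\,d\ell ,
\end{equation}
where $\kappa_p>0$, defined in Lemma \ref{lem-edge}, depends only on $p$.

\noindent {\rm (iii)} For every positive function $\omega$ with $\omega(0+)=0$ there are data $u_0\in C_c^\infty(\R^2)$ for which $u(0,t)/U(0,t)-1$ is not $O(\omega(T-t))$.
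\end{thm}

Hence $\sqrt2-1$ is the best exponent of convergence for the data considered in \cite{DS}, it is attained, and no rate is valid for all of those data.

The reason why the support appears is the following. As $t\to0$ we have $u/2t\to h$ in $\Omega$. This fixes the second term in the expansion of $u$ at spatial infinity, and that term is conserved for $0<t<T$. As $t\to T$ the cigar travels out to infinity, where its position is set by this term and by the remaining area.

In Section \ref{sec-inner} we pass from an expansion at spatial infinity to an expansion at time $T$. We use explicit barriers for one well chosen radial solution, and compare its potential with that of $u$. In Section \ref{sec-outer} we derive the expansions at spatial infinity and finish the proofs. The results of \cite{DH,DD2,DS} are not used. Taking area as the independent variable is a classical device; for the Ricci flow on surfaces it underlies the isoperimetric comparison of Andrews and Bryan \cite{AB}, which builds on work of Hamilton.

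\section{Preliminaries}\label{sec-prelim}

\subsection{Complete solutions}

By a solution we always mean a smooth positive one. We use the following existence and comparison theorem; see \cite[Theorems 1.1 and 1.2]{TY3} and \cite{TY2}.

\begin{thm}[Topping and Yin]\label{thm-TY}
Let $\mu$ be a Radon measure without atoms on a domain $M\subset\R^2$, where either $M$ is hyperbolic, or $M=\R^2$ and $\mu\ne0$. There is a unique complete solution $u$ of $u_t=\Delta\log u$ on $M$ which attains $\mu$ weakly at $t=0$. Its existence time is infinite in the first case and $\mu(\R^2)/4\pi$ in the second. Every solution on $M$, complete or not, which attains a measure $\mu'\le\mu$ lies below $u$.
\end{thm}

Let $u$ be the maximal solution of \eqref{eqn-u}. Restarting at time $t$ shows that $\int u(\cdot,t)=4\pi(T-t)$. Comparison with $\lambda u(x,t/\lambda)$, $\lambda>1$, gives the Aronson--B\'enilan inequality
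\begin{equation}\label{eqn-AB}
u_t\le u/t .
\end{equation}
So $w=u/2t$ is non-increasing in $t$ and $\Delta\log w\le2w$. Lower bounds will come from a version of Yau's Schwarz lemma.

\begin{lem}\label{lem-schwarz}
Let $w\,(ds^2+d\theta^2)$ be a metric on $[s_1,\infty)\times S^1$ which is complete at infinity and satisfies $\Delta\log w\le2w$. If $C>-s_1$ and $w\ge(s+C)^{-2}$ on $s=s_1$, then this inequality holds for all $s\ge s_1$.
\end{lem}

\begin{proof}
The ratio $Q=(s+C)^{-2}/w$ satisfies $w^{-1}\Delta Q\ge2Q(Q-1)$, and the metric has curvature at least $-1$. The maximum principle of Cheng and Yau \cite{CY} gives $Q\le1$.
\end{proof}

\subsection{The cusp}\label{sec-cusp}

From now on $K$ is compact, unless we say otherwise. The covering of $\Omega$ that corresponds to a loop around infinity is a holomorphic map $\Pi:\{|\zeta|>\rho\}\to\Omega$ with $\Pi(\zeta)=\zeta+O(1)$. It pulls $h|dx|^2$ back to $\sigma^{-2}(d\sigma^2+d\theta^2)$, where $\zeta=\rho e^{\sigma+i\theta}$. This proves \eqref{eqn-rho}. When $\partial\Omega$ is connected, $\Pi$ is the Riemann map and $\sigma=G$. The number $\rho(K)$ is defined for every compact set with at least two points. It increases with $K$ and scales like a length, so comparison with a two-point set gives $\rho(K)\ge c\,\diam K$.

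After a dilation $u\mapsto\rho^2u(\rho x,t)$ we may and do assume that $\rho=1$. Put
$$f=\log\frac{2th}{u}\qquad\mbox{on }\Omega\times(0,T).$$
We also regard $f$ as a function of $(\sigma,\theta,t)$. With $\Delta_h=h^{-1}\Delta=\sigma^2(\partial_\sigma^2+\partial_\theta^2)$, equation \eqref{eqn-u} becomes
\begin{equation}\label{eqn-f}
\cM[f]:=e^{-f}(tf_t-1)+1-\tfrac12\Delta_hf=0 .
\end{equation}
Since $2th$ is the complete solution on $\Omega$ with zero data, $f\ge0$. By \eqref{eqn-AB} we have $f_t\ge0$, and so $f$ is subharmonic. By Lemma \ref{lem-schwarz},
\begin{equation}\label{eqn-f1}
0\le f\le C(t')/\sigma\qquad\mbox{for }\sigma\ge1,\ 0<t\le t'<T .
\end{equation}

Let $r=|x|$, $s=\log r$ and $v=r^2u$, so that $v_t=(\partial_s^2+\partial_\theta^2)\log v$ in cylindrical coordinates. These differ from $(\sigma,\theta)$ by $O(e^{-s})$. Lift $v$ to $\theta\in\R$ and rescale both variables by $s$. By \eqref{eqn-f1} the equation becomes uniformly parabolic, and interior estimates give $|\nabla^j\log v|\le C_js^{-j}$ for large $s$ and fixed $t$. As $v$ is periodic in $\theta$, the mean $\bar u$ of $u$ over circles about the origin satisfies
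\begin{equation}\label{eqn-sym}
u(\cdot,t)-\bar u(\cdot,t)=O(r^{-2}s^{-N})\quad\mbox{as }r\to\infty,\quad\mbox{for every }N.
\end{equation}

\subsection{Radial solutions in the area variable}

We write $\e=T-t$ throughout. For a positive radial function $\tu(\cdot,t)$ of mass $4\pi\e$, let
$$m=\frac1{2\pi}\int_{|x|>r}\tu\,dx\in(0,2\e],\qquad y=2\e-m .$$
We consider
$$V=r^2\tu,\qquad S=\log r,\qquad D=\frac{2t}m-S$$
as functions of $(m,t)$. Then $S_m=-1/V$, and the curvature is $\tilde R=-V_{mm}$. The function $\tu$ is smooth and positive at the origin exactly when $V$ is smooth up to $y=0$ and $V=2y+O(y^2)$. For the cusp $2t/(r^2s^2)$ one has $V=m^2/2t$ and $D=0$.

If $\tu$ solves the equation, then $m_t=-\partial_s\log(r^2\tu)$ at fixed $s$, that is, $S_t=(\log V)_m$ at fixed $m$. It follows that
\begin{gather}
\cN[V]:=(\log V)_t-V(\log V)_{mm}=0,\label{eqn-V}\\
D_m=\frac1V-\frac{2t}{m^2},\qquad D_t=\Big(\log\frac{m^2}{2tV}\Big)_m=V\Big(D_{mm}+\frac2mD_m\Big).\label{eqn-D}
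\end{gather}

\section{Inner Region Convergence}\label{sec-inner}

In this section we fix $1\le k<3/2$, put $\nu=k(k+1)/2-1$, and assume that
\begin{equation}\label{eqn-H}
\lim_{\sigma\to\infty}\sigma^kf(\sigma,\theta,t)=A\,t^\nu\qquad\mbox{uniformly in $\theta$, for each }t\in(0,T),
\end{equation}
where $A\ge0$, and $A=0$ if $k=1$. Our aim is the following result.

\begin{prop}\label{prop-inner}
Under assumption \eqref{eqn-H}, the expansions \eqref{eqn-u2} and \eqref{eqn-R2} hold with $\Gamma=2A\,T^{k(k-1)/2}/(k+1)$.
\end{prop}

For the mean $\bar u(\cdot,t)$, integration of \eqref{eqn-H} gives
$$m=\frac{2t}s\Big(1-\frac{At^\nu+o(1)}{k+1}\,s^{-k}\Big).$$
Hence, as $m\to0$ with $t$ fixed, the functions $\bar D$ and $\bar V$ associated with $\bar u$ satisfy
\begin{equation}\label{eqn-tail}
\bar D=(\gamma(t)+o(1))\,m^{k-1},\qquad \log\frac{m^2}{2t\bar V}=\Big(\frac{(k-1)\gamma(t)}{2t}+o(1)\Big)m^k,
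\end{equation}
where $\gamma(t)=At^\nu(2t)^{1-k}/(k+1)$. We set $\gamma=\gamma(T)$ and $q=(k-1)\gamma/2T$. Note that $\Gamma=2^k\gamma$.

\subsection{Barriers}

Fix a smooth function $\Theta$ on $(0,1]$, positive on $(0,1)$, with $\Theta(z)=1-z$ for $z\ge1/2$ and $\Theta(z)=-\log z$ for $z\le1/4$. Given $\delta\in(0,1]$, $L\ge1$ and $t_1\in(T/2,T)$ with $L(T-t_1)\le\delta$, let $\delta(t)=\delta+L(t-t_1)$. For $\vartheta\in[-1,1]$ define
\begin{gather*}
W=\frac{m^2}{2t}\exp\big((\vartheta\delta(t)-q)m^k\big),\qquad
\lambda=\frac2{W(2\e,t)},\qquad\xi=\lambda y,\qquad\eta=\vartheta\e^{3/2},\\
Z=2\e\lambda\,\Theta\Big(\frac m{2\e}\Big)+\frac{\eta\xi^2}2,\qquad Y=1-e^{-Z},\qquad V_\vartheta=WY .
\end{gather*}
We write $V_\pm$ for $V_{\pm1}$, and a star denotes evaluation at $m=2\e$. In the estimates of these barriers, and in Lemma \ref{lem-asym}, constants do not depend on $\delta$ or $t_1$. Expanding at $y=0$ we find
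\begin{equation}\label{eqn-tip}
V_\vartheta=2y-\big(\lambda(1-\eta)+2(\log W)_m^*\big)\,y^2+\cdots .
\end{equation}

\begin{lem}\label{lem-bar}
There is $L=L(T,k,A)$ such that, for each $\delta$ and all $t_1$ close enough to $T$,
$$V_-\le V_+,\qquad\pm\cN[V_\pm]\ge0,\qquad(\log V_\pm)_{mm}\le0$$
for $0<m<2\e$ and $t_1\le t<T$.
\end{lem}

\begin{proof}
We have $\lambda=t\e^{-2}(1+O(\e))$. Thus $\xi\le C/\e$, $|\eta|\xi\le C\e^{1/2}$, and for small $\e$
\begin{equation}\label{eqn-Z}
Z\ge\frac c\e\log\frac{2\e}m,\qquad\mbox{whence}\quad e^{-Z}\le m^{10}\ \mbox{ for }m\le\e .
\end{equation}
Differentiation in $\vartheta$ gives
$$\partial_\vartheta Z=-\delta(t)(2\e)^k\big(Z+\tfrac12\eta\xi^2\big)+\tfrac12\e^{3/2}\xi^2\ge-\delta(t)(2\e)^kZ.$$
Since $Z/(e^Z-1)\le e^{-Z/2}$, we get $\partial_\vartheta\log V_\vartheta\ge\delta(t)(m^k-(2\e)^ke^{-Z/2})$, which is non-negative by \eqref{eqn-Z}. So $V_-\le V_+$.

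Now let $\vartheta=\pm1$. We have $\cN[W]=\pm Lm^k+O(m^k)$, with a constant independent of $L$. Fix $L$ so that $\pm\cN[W]\ge m^k$. A computation shows that
\begin{equation}\label{eqn-E}
\cN[WY]=Y\cN[W]+\frac{e^{-Z}}Y\,\cE,\qquad
\cE=Z_t+WZ_m^2-YWZ_{mm}+Y(\log W)_t .
\end{equation}
For $m\le\e$ we have $\cE=O(m^{-3})$, and by \eqref{eqn-Z} the term $Y\cN[W]$ determines the sign. For $m\ge\e$ we have $Z=\xi+\eta\xi^2/2$, and therefore
$$\cE=(1+\eta\xi)(\xi_t+\lambda^2W)+\eta\lambda^2W\big(Z-Y+\tfrac12\eta\xi^2\big)+\tfrac12\eta_t\xi^2+Y(\log W)_t .$$
From $\lambda W^*=2$ we obtain $\lambda_t=\lambda^2W_m^*-\lambda(\log W)_t^*$. As $W_{mm}$ is bounded,
$$\xi_t+\lambda^2W=\lambda^2(W-W^*+yW_m^*)-\xi(\log W)^*_t=O(\xi^2)-\xi(\log W)_t^* .$$
Moreover $Y(\log W)_t-\xi(\log W)_t^*=O(\xi^2)$, $\lambda^2W\ge c\e^{-2}$, and $Z-Y+\eta\xi^2/2\ge c\min(\xi,\xi^2)$. Thus
$$\pm\cE\ge c\,\e^{-1/2}\min(\xi,\xi^2)-C\xi^2 .$$
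This is non-negative for $\xi\le\e^{-1/4}$. For larger $\xi$, the quantity $\xi^2e^{-Z}$ is smaller than every power of $\e$, and is absorbed by $Y\cN[W]$ in \eqref{eqn-E}. Hence $\pm\cN[V_\pm]\ge0$.

Finally $(\log W)_{mm}\le-m^{-2}$, while $(\log Y)_{mm}=e^{-Z}Y^{-2}(YZ_{mm}-Z_m^2)$ is negative for $m\ge\e$ and $O(m^6)$ for $m\le\e$.
\end{proof}

\subsection{A radial model}

We do not try to place $\bar u$ between the barriers. Instead we modify it on a compact set.

\begin{lem}\label{lem-model}
For each $\delta$ and all $t_1$ close enough to $T$ there is a complete radial solution $\tu$ on $\R^2\times[t_1,T)$, of mass $4\pi\e$, such that $\tu(\cdot,t_1)=\bar u(\cdot,t_1)$ outside a compact set and $V_-\le V\le V_+$. The function $\log(u/\tu)$ is bounded on $\R^2\times[t_1,t']$ for each $t'<T$.
\end{lem}

\begin{proof}
Take $t_1$ so close to $T$ that Lemma \ref{lem-bar} applies, and that the coefficients in \eqref{eqn-tail} at $t_1$ are within $\delta/2$ of $\gamma$ and $q$. Then $V_-\le\bar V\le V_+$ at time $t_1$, for small $m$. Using a cut-off function, choose $V(\cdot,t_1)$ between the barriers, equal to $\bar V$ near $m=0$ and to $V_+$ near $y=0$. By \eqref{eqn-tip} this defines a smooth positive radial function of mass $4\pi(T-t_1)$, up to a dilation. We fix the dilation so that it agrees with $\bar u(\cdot,t_1)$ near infinity.

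The resulting metric is complete and has bounded curvature. So the complete solution $\tu$ starting from it is smooth up to $t_1$, and it is radial by uniqueness. By Theorem \ref{thm-TY}, $r^2\tu\le2t/(s-C)^2$ for $s>C$, if $C$ is large. It also gives $\tu(x,t)\ge c\,u(x,t_1+(t-t_1)/c)$ for a short time, if $c$ is small. For later times Lemma \ref{lem-schwarz} applies to $\tu/2(t-t_1)$. These bounds show that $\log(u/\tu)$ is bounded for $t_1\le t\le t'$, and that $V$ is comparable to $m^2$ near $m=0$ at these times.

The function $g=\log(V/V_+)$ is therefore bounded for $t\le t'$. It vanishes at $y=0$ and is non-positive at $t_1$. Where $g>0$, Lemma \ref{lem-bar} gives
$$g_t\le Vg_{mm}+(V-V_+)(\log V_+)_{mm}\le Vg_{mm}.$$
Since $Ct-\log m$ is a supersolution which tends to infinity as $m\to0$, the maximum principle yields $g\le0$. The same argument applies to $\log(V_-/V)$.
\end{proof}

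\begin{lem}\label{lem-asym}
For $t$ close enough to $T$, uniformly on $\R^2$,
\begin{gather}
\frac{\tu}U=1+\Big(\frac{\Gamma a}{r^2+a}+O(\delta)\Big)\e^{k-1},\label{eqn-tu}\\
\tilde R(0,t)=\frac{2T}{\e^2}+\frac2\e+\big((k-1)\Gamma+O(\delta)\big)\e^{k-2}.\label{eqn-tR}
\end{gather}
\end{lem}

\begin{proof}
The functions $V_-\le V\le V_+$ agree to first order at $y=0$, so their second derivatives there are ordered. By \eqref{eqn-tip},
$$\tilde R(0,t)=\frac{2t}{\e^2}\big(1+(q+O(\delta))(2\e)^k\big)+\frac4\e+O(\e^{-1/2}).$$
This gives \eqref{eqn-tR}, because $k<3/2$.

For $m\le\e$, the barriers and \eqref{eqn-Z} give
\begin{equation}\label{eqn-Dm}
D_m=\big((k-1)\gamma+O(\delta)\big)m^{k-2}
\end{equation}
and $\log(m^2/2tV)=O(m^k)$. By \eqref{eqn-D}, the mean of $D$ over $[m/2,m]$ thus changes by at most $C(T-t_1)m^{k-1}$ between the times $t_1$ and $t$. Together with \eqref{eqn-tail} and \eqref{eqn-Dm}, this shows that for some $m_1>0$
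\begin{equation}\label{eqn-Dout}
D=(\gamma+O(\delta))\,m^{k-1}\qquad\mbox{for }m\le\min(\e,m_1).
\end{equation}

To reach the origin, put
$$\lambda_0=t\e^{-2},\qquad\xi_0=\lambda_0y,\qquad Y_0=1-e^{-\xi_0},\qquad\hat D=D+\tfrac12\log Y_0 .$$
Let $m\ge\e$. For either barrier,
$$\frac1{V_\pm}=\frac1W+\frac1{W(e^Z-1)},\qquad W(e^Z-1)=2y\cdot\frac W{W^*}\cdot\frac Z\xi\cdot\frac{e^Z-1}Z .$$
Each of $\log(W/W^*)$, $\log(Z/\xi)$ and $Z-\xi_0$ is $O(\e\xi_0+\e^{3/2}\xi_0^2)$, and $\xi_0\le C/\e$. Therefore
$$\frac1{W(e^Z-1)}=\frac{\lambda_0}{2(e^{\xi_0}-1)}+O\big(\e^{-1}e^{-\xi_0/2}\big).$$
The first term on the right equals $-\frac12(\log Y_0)_m$. So for $m\ge\e$
\begin{equation}\label{eqn-Dhm}
\hat D_m=\big((k-1)\gamma+O(\delta)\big)m^{k-2}+O\big(\e^{-1}e^{-\xi_0/2}\big).
\end{equation}
The last term has integral $O(\e)$. Once $\e\le m_1$, we conclude that
\begin{equation}\label{eqn-Dh}
\hat D=(\gamma+O(\delta))\,m^{k-1}+O(\e),\qquad0<m\le2\e .
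\end{equation}

It remains to return to the variable $r$. For all $m$ we have
$$V=\frac{m^2}{2t}Y_0\,(1+O(\e)),\qquad r^2=e^{4t/m}\,Y_0\,e^{-2\hat D},$$
and
$$a\,e^{-4t/m}=e^{-2\e\xi_0/m}=1-Y_0+O(\e).$$
In particular $\log(r^2+a)=4t/m+O(1)$. Substituting in $\tu=V/r^2$ and in \eqref{eqn-U}, we obtain
\begin{equation}\label{eqn-ratio}
\tu/U=1+(1-Y_0)\big(e^{2\hat D}-1\big)+O(\e).
\end{equation}
Also $a/(r^2+a)=1-Y_0+O(|\hat D|+\e)$ and $(1-Y_0)(m^{k-1}-(2\e)^{k-1})=O(\e)$. Now \eqref{eqn-tu} follows from \eqref{eqn-Dh}.
\end{proof}

By \eqref{eqn-Dh} and \eqref{eqn-ratio}, $\tu$ is comparable to $U$ near $T$. This gives derivative estimates, as follows. Given $(x_0,t_0)$, let $\e=T-t_0$ and introduce a complex coordinate $z$ by
\begin{equation}\label{eqn-charts}
\begin{aligned}
x&=\sqrt{a(t_0)}\,z,&&|z|<2,&&\mbox{if }|x_0|^2\le a(t_0),\\
x&=x_0\exp(\e z\log|x_0|),&&|z|<1,&&\mbox{otherwise}.
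\end{aligned}
\end{equation}
For $t_0-\e^2\le t\le t_0$, the density of $\e^{-2}U|dx|^2$ in the coordinate $z$ is bounded above and below, and has bounded $z$-derivatives of every order. The density of $\e^{-2}\tu|dx|^2$ therefore solves a uniformly parabolic equation in the time $(t-t_0)/\e^2$, and all its derivatives are bounded in the interior. In particular
\begin{equation}\label{eqn-Rb}
|(\log\tu)_t|=|\tilde R|\le C\e^{-2}.
\end{equation}

\subsection{Comparison of potentials}

We now show that neither the modification made in Lemma \ref{lem-model} nor the lack of symmetry of $u$ is seen at any algebraic order. Constants may now depend on $u$ and $\tu$.

\begin{lem}\label{lem-pot}
For every $N$ we have $|\log(u/\tu)|+|R-\tilde R|\le C_N\,\e^N$ on $\R^2$, for $t$ close to $T$.
\end{lem}

\begin{proof}
Choose a radial function $\Phi(\cdot,t_1)$ with Laplacian $\tu(\cdot,t_1)$. Let $\varphi(\cdot,t_1)$ be the sum of $\Phi(\cdot,t_1)$ and the logarithmic potential of $(u-\tu)(\cdot,t_1)$. Extend these functions by $\Phi_t=\log\tu$ and $\varphi_t=\log u$. Then $\Delta\Phi=\tu$ and $\Delta\varphi=u$ at all times, so both solve
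\begin{equation}\label{eqn-pot}
\varphi_t=\log\Delta\varphi .
\end{equation}
At time $t_1$ the function $u-\tu$ has integral zero and satisfies \eqref{eqn-sym}. Write its potential with the kernel $\frac1{2\pi}\log(|x-x'|/|x|)$, and split the integral at $|x'|=|x|^{1/2}$. We see that it decays faster than every power of $1/s$. Thus $|\varphi-\Phi|\le C_Nm^N$ at time $t_1$, where $m=m(x,t)$ is the area variable of $\tu$. By Lemma \ref{lem-model}, $\varphi-\Phi$ is bounded on compact time intervals.

Fix $N\ge2$, and for $\beta>0$ let
$$E(m,t)=e^{C_1t}\big(C_2m^N+\beta/m\big).$$
This function is convex in $m$. Since $V\le Cm^2$ up to time $T$, we can fix $C_1$ so that $E_t\ge VE_{mm}$.

By the concavity of the logarithm, $\varphi-\Phi$ is a subsolution for the operator $\partial_t-\tu^{-1}\Delta$. This operator annihilates $m(x,t)$, and sends $E(m(x,t),t)$ to $E_t-VE_{mm}\ge0$. As $E\to\infty$ at spatial infinity, we get $\varphi-\Phi\le E$ if $C_2$ is large.

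For the lower bound we use the Legendre transform. Since $\Phi_s=y$, the function $\Psi(y,t)=\sup_s(ys-\Phi)$ satisfies
$$\Psi_y=S,\qquad\Psi_{yy}=1/V,\qquad\Psi_t=\log\Psi_{yy}+2\Psi_y .$$
Let $\Psi^-=\Psi+E(2\e-y,t)$. Then
$$\Psi^-_t-\log\Psi^-_{yy}-2\Psi_y^-=E_t-\log(1+VE_{mm})\ge0 .$$
So $\Phi^-(s,t)=\sup_{0<y<2\e}(ys-\Psi^-)$ is a subsolution of \eqref{eqn-pot}. It is smooth at the origin, with positive Laplacian, because $r^2=\exp(2\Psi^-_y)$ is $y$ times a smooth positive function. Moreover
$$\Phi-\Phi^-=\inf_{m'}\big(B(m',m)+E(m',t)\big),$$
where
$$B(m',m)=\int_m^{m'}\frac{m'-z}{V(z,t)}\,dz\ge c\Big(\frac{m'}m-1-\log\frac{m'}m\Big).$$
This formula has three consequences. First, taking $m'=m$ gives $\Phi-\Phi^-\le E$. Second, $\Phi-\Phi^-\to\infty$ as $m\to0$, because of the term $\beta/m'$. Third, $\Phi^-\le\varphi$ at time $t_1$. Indeed, choose $c_0>0$ so that $B\ge\sup|\varphi-\Phi|(\cdot,t_1)$ when $m'\le c_0m$. For $m'\ge c_0m$ we have $E(m',t_1)\ge C_2c_0^Nm^N\ge C_Nm^N$, if $C_2$ is large.

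The maximum principle now gives $\varphi\ge\Phi^-\ge\Phi-E$. Since $C_1$ and $C_2$ do not depend on $\beta$, we conclude that
$$|\varphi-\Phi|\le C_N\,\e^N\qquad\mbox{on }\R^2\times[t_1,T).$$

Finally, $\varphi_{tt}\le1/t$ by \eqref{eqn-AB}, and $|\Phi_{tt}|\le C\e^{-2}$ by \eqref{eqn-Rb}. Forward and backward difference quotients with step $\e^{N/2}$ give $|\log(u/\tu)|=|\varphi_t-\Phi_t|\le C_N\e^{N/2-2}$ for large $N$. Hence $u$ also has bounded derivatives in the coordinates \eqref{eqn-charts}, and the bound on $R-\tilde R$ follows by interpolation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-inner}]
Since $\delta$ is arbitrary, Lemmas \ref{lem-asym} and \ref{lem-pot} give \eqref{eqn-u2}. In particular $\tu/U\to1$ uniformly, for each of our models $\tu$. By interpolation the convergence is smooth in the coordinates \eqref{eqn-charts}. The curvature of $U$ is
$$\frac a{r^2+a}\cdot\frac{l^2+2l}{2t}-\frac{r^2}{t(r^2+a)},\qquad l=\log(r^2+a).$$
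So $\e^2\tilde R(\sqrt a\,z,t)\to2T/(1+|z|^2)$, uniformly on $\R^2$ and smoothly on compact sets. The limit has a nondegenerate maximum at the origin and $\tilde R$ is radial. Thus $\tilde R_{\max}(t)=\tilde R(0,t)$ for $t$ near $T$, and \eqref{eqn-R2} follows from \eqref{eqn-tR} and Lemma \ref{lem-pot}.
\end{proof}

We shall also need a one-sided version. Let $\bar f(\sigma,t)$ be the mean of $f$ in $\theta$.

\begin{lem}\label{lem-lower}
Assume \eqref{eqn-H} with $k=1$, and suppose that $\liminf_{\sigma\to\infty}\sigma^{\sqrt2}\bar f>0$ for each $t$. Then $u(0,t)/U(0,t)\ge1+c\,\e^{\sqrt2-1}$ for some $c>0$ and all $t$ near $T$.
\end{lem}

\begin{proof}
Take the model $\tu$ with $\delta=1$. The computation that gave \eqref{eqn-tail} now shows that $D(m,t_1)\ge c\,m^{\sqrt2-1}$ for small $m$. If $C_1$ and $C_2$ are large, the function
$$c\,m^{\sqrt2-1}-C_2e^{C_1t}m-\beta/m,\qquad\beta>0,$$
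is a subsolution of the linear equation for $D$ in \eqref{eqn-D}, and lies below $D$ at time $t_1$. By \eqref{eqn-Dout}, $D$ is bounded near $m=0$, and $D\to+\infty$ as $y\to0$. Hence $D\ge c\,m^{\sqrt2-1}-Cm$ for $t_1\le t<T$.

We use this at the point where $\xi_0=\log(1/\e)$, at which $\hat D=D+O(\e)$. By \eqref{eqn-Dhm}, $\hat D$ changes by $O(\e\log(1/\e))$ between that point and $y=0$. The claim follows from \eqref{eqn-ratio} and Lemma \ref{lem-pot}.
\end{proof}

\section{Outer Region Asymptotic Behavior}\label{sec-outer}

It remains to establish \eqref{eqn-H}. We first observe that only small times matter.

\begin{lem}\label{lem-cons}
Let $1\le k<2$ and $\nu=k(k+1)/2-1$. Then $\limsup_{\sigma\to\infty}t^{-\nu}\sigma^kf$ is non-increasing in $t\in(0,T)$, and the corresponding lower limit is non-decreasing.
\end{lem}

\begin{proof}
We work on $\{\sigma\ge1\}\times[t',t'']$, with $0<t'<t''<T$. Equation \eqref{eqn-f} says that $f$ is annihilated by the linear operator
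$$\mathcal L=t\partial_t-\tfrac12e^f\Delta_h+\frac{e^f-1}f .$$
By \eqref{eqn-f1}, $\mathcal L(t^\nu\sigma^{-k})=O(\sigma^{-2})$, and $\mathcal L(t^n\sigma^{-2})\ge t^n\sigma^{-2}$ for large $n$. If $A'$ exceeds the upper limit at time $t'$, the maximum principle gives $f\le A't^\nu\sigma^{-k}+Ct^n\sigma^{-2}$ for large $C$. The lower limit is treated in the same way.
\end{proof}

\subsection{The limit at time zero}

We recall a statement of the following type from L.~Peachey's work on Ricci flow spacetimes of dimension $2+1$. We give a direct proof, in which $K$ is replaced by a random finite set.

\begin{prop}\label{prop-zero}
As $t\to0$, $f\to0$ locally uniformly in $\Omega$. Consequently \eqref{eqn-H} holds with $k=1$ and $A=0$.
\end{prop}

\begin{proof}
Let $w=u/2t$ and $\psi=t^{-1}\int_0^t\log w(\cdot,t')\,dt'$, so that $\psi\ge\log w(\cdot,t)$. The functions $\int_\tau^t\log\big(w(\cdot,t')/w(\cdot,t)\big)dt'$ increase as $\tau\downarrow0$. Their Laplacians are bounded above by a fixed smooth function, and they are locally bounded in $\Omega$. By the convergence theorem for superharmonic functions they converge in $L^1_{loc}(\R^2)$. Hence $\psi\in L^1_{loc}$ and
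$$\Delta\psi=2w(\cdot,t)-\mu/t .$$

Cover $K$ by finitely many discs of small radius $\delta$ with centers in $K$. Let $\mu_1,\dots,\mu_n$ be the restrictions of $\mu$ to these discs, normalized to have mass one. For $P=(p_1,\dots,p_n)$, let $h_P$ be the hyperbolic density of $\R^2\setminus\{p_1,\dots,p_n\}$. We write $\langle\cdot\rangle$ for the average over $P$ with respect to $\mu_1\otimes\dots\otimes\mu_n$. Almost every $P$ consists of distinct points and is $2\delta$-dense in $K$. In particular two of its points are at least $\frac12\diam K$ apart, so $h_P$ is locally bounded below, uniformly in $P$. Also $h_P\le4\,\dist(\cdot,P)^{-2}$ and $\int h_P=2\pi(n-1)$. Thus $\chi=\langle\log h_P\rangle$ is locally integrable, and
$$\Delta\chi=2\langle h_P\rangle-4\pi\sum_j\mu_j,\qquad\langle h_P\rangle\ge e^\chi .$$

If $t$ is so small that $\mu/t\ge4\pi\sum\mu_j$, Kato's inequality gives
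$$\Delta(\chi-\psi)^+\ge2\big(\langle h_P\rangle-w\big)1_{\{\chi>\psi\}}\ge2(e^\chi-e^\psi)^+ .$$
Near infinity $\chi-\psi\le f$, which is bounded. So the subharmonic function $(\chi-\psi)^+$ is constant, and the last inequality forces $\chi\le\psi$. Both functions are continuous in $\Omega$, and therefore $\lim_{t\to0}\log w\ge\chi$ there.

Fix $x\in\Omega$, and consider any sequence of configurations $P$ as above with $\delta\to0$. Take universal covering maps from the unit disc onto $\R^2\setminus P$ which send $0$ to $x$. They form a normal family by Montel's theorem. By Hurwitz's theorem every limit omits $K$, and so maps into $\Omega$. The Schwarz--Pick lemma gives $\liminf h_P(x)\ge h(x)$. It follows that $w(x,t)\uparrow h(x)$ as $t\downarrow0$, and the convergence is locally uniform by Dini's theorem.

Given $\delta>0$, we now have $f\le2\log(1+\delta/\sigma)$ on $\sigma=1$ for all small $t$. By Lemma \ref{lem-schwarz} this holds on $\sigma\ge1$. Lemma \ref{lem-cons} then gives $\limsup_{\sigma\to\infty}\sigma f\le2\delta$ for every $t<T$.
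\end{proof}

The exponent $\sqrt2$ enters through the next estimate, which needs no regularity of $K$.

\begin{prop}\label{prop-sqrt}
If $\mu=u_0\,dx$ with $u_0\le M$, then $\liminf_{\sigma\to\infty}\sigma^{\sqrt2}\bar f>0$ for each $t\in(0,T)$.
\end{prop}

\begin{proof}
We have $u\le M$ by comparison. The function $\log|\Pi'|$ is harmonic and vanishes at infinity, so its circle means are zero. Therefore
$$\bar f(\sigma,t)\ge\log\frac{2t}{M\sigma^2}-2\sigma\qquad\mbox{for all }\sigma>0 .$$
Fix $c>0$ so small that $\bar f(c\sqrt t,t/2)\ge1$ for $0<t<T$. The function $J=\int_0^t\bar f\,dt'$ is non-negative, and $J\ge t/2$ on the curve $\sigma=c\sqrt t$. In $\Omega$ we have $\Delta\int_0^tf\,dt'=2th-u=2th(1-e^{-f})\le2thf$, so
$$tJ_t\ge\tfrac12\sigma^2J_{\sigma\sigma}.$$
The function $J_0=\frac t2(c\sqrt t/\sigma)^{\sqrt2}$ satisfies this with equality. In the region $\sigma\ge c\sqrt t$ it tends to zero uniformly as $t\to0$ and as $\sigma\to\infty$. Hence $J\ge J_0$ in that region. Since $f_t\ge0$, we conclude that $\bar f\ge J_0/t$ there.
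\end{proof}

\subsection{The edge of the support}

In this subsection we make the assumptions of Theorem \ref{Mth2}(ii), and $k$ is given by \eqref{eqn-k}. That equation is equivalent to $\nu=k/(p+2)$. Let $d=\dist(\cdot,\partial\Omega)$. Comparison with tangent discs gives $h=d^{-2}(1+O(d))$.

Let $H$ be the complete solution on $\R^2$ with initial density $H_0(x_1)=|x_1|^p1_{\{x_1<0\}}$. It is one of the expanding solitons classified by Peachey and Topping \cite{PT}. By uniqueness it is independent of $x_2$ and self-similar. So we may write
$$H=\frac{2t}{x_1^2}\exp\big(-F(x_1t^{-1/(p+2)})\big),\qquad x_1>0,$$
and $F\ge0$ by comparison on the half-plane.

\begin{lem}\label{lem-edge}
The limit $\kappa_p=\lim_{\xi\to\infty}\xi^kF(\xi)$ exists in $(0,\infty)$. Moreover, with $\xi=d(x)\,(b(x')/t)^{1/(p+2)}$, we have $f(x,t)-F(\xi)\to0$ as $t\to0$, uniformly for those $x\in\Omega$ for which $\xi$ lies in a given compact subset of $(0,\infty)$.
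\end{lem}

\begin{proof}
The solution $H$ lies above the solution whose data are $H_0$ restricted to a large disc. The hyperbolic densities of the complements of these supports tend to $x_1^{-2}$, by the normal family argument used above. So Proposition \ref{prop-zero} shows that $F(\infty)=0$. Let primes denote derivatives in $\log\xi$. Then $F'\to0$ by interior estimates, and \eqref{eqn-f} reads
$$F''=F'-\frac2{p+2}\,e^{-F}F'+2(1-e^{-F}).$$
The origin is a saddle point, with eigenvalues $-k$ and $2/k$. Our solution lies on the stable manifold. It is not identically zero, since $H$ is finite on $x_1=0$. This proves the first claim.

Next let $x_j'\to x'$ in $\partial\Omega$ and $\ell_j\to0$. Use axes in which the normal at $x'_j$ pointing into $\Omega$ is the first coordinate vector, and put
$$u_j(x,t)=\ell_j^{-p}\,u(x_j'+\ell_jx,\ell_j^{p+2}t).$$
It suffices to show that $u_j\to H^b:=bH(x_1,t/b)$ locally uniformly for $t>0$, where $b=b(x')$.

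For small $\delta$ and large $j$, the data of $u_j$ lie between $(b-\delta)H_0(x_1+\delta)$ and $(b+\delta)H_0(x_1-\delta)$ on the disc $B_{1/\delta}$. Let $u^-_\delta$ be the complete solution on $\R^2$ whose data are the first function, cut off outside that disc. Let $u_\delta^+$ be the complete solution on the disc whose data are the second function. By Theorem \ref{thm-TY}, both $u_j$ and $H^b$ lie between $u_\delta^-$ and $u_\delta^+$.

As $\delta\downarrow0$, the $u_\delta^-$ increase and the $u_\delta^+$ decrease. They converge locally uniformly to smooth solutions. Each limit is squeezed between $H^b$ and the members of its own family, so it attains the data $bH_0$. The lower limit is complete, and equals $H^b$ by uniqueness. The upper limit is at most $H^b$ by comparison, so it equals $H^b$ too.
\end{proof}

\begin{prop}\label{prop-A}
Condition \eqref{eqn-H} holds with some $A>0$. If $\partial\Omega$ is connected, then
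$$A=\frac{\kappa_p}{2\pi}\int_{\partial\Omega}b^{-\nu}|\nabla G|^{k+1}\,d\ell .$$
\end{prop}

\begin{proof}
We first construct a function $\cF$ on $\Omega$, bounded near infinity, such that
\begin{equation}\label{eqn-cF}
\Delta_h\cF=k(k+1)\cF,\qquad d^k\cF\to g:=\kappa_pb^{-\nu}\ \mbox{ on }\partial\Omega .
\end{equation}
Let $\chi$ be a cut-off function which equals one near $\partial\Omega$ and is supported in a thin collar. For large $C_0$, the function $\cF_1=\chi d^{1-k}+C_0$ satisfies $(\Delta_h-k(k+1))\cF_1\le-c\,\cF_1$. If $g$ is smooth, then $\cF_0=\chi g(x')d^{-k}$ satisfies $(\Delta_h-k(k+1))\cF_0=O(\cF_1)$. So there is a solution between the barriers $\cF_0\pm C\cF_1$.

For any solution bounded near infinity, the mean in $\theta$ is $A\sigma^{-k}$ for a constant $A$, and the remainder decays exponentially in $\sigma$. By the maximum principle, solutions are thus ordered like their boundary data. The case of continuous $g$ follows by uniform approximation. We have $\cF>0$ and $\sigma^k\cF\to A>0$ as $\sigma\to\infty$. If $\partial\Omega$ is connected, then $\sigma/d\to|\nabla G|$ and $d\theta=|\nabla G|\,d\ell$ on $\partial\Omega$. Letting $\sigma\to0$ in the mean of $\sigma^k\cF$ gives the formula for $A$.

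Let $z$ be a positive multiple of $t^\nu\cF$. Then $tz_t=\nu z$ and $\frac12\Delta_hz=(1+\nu)z$, so
$$\cM[z]=\nu z(e^{-z}-1)+1-e^{-z}-z\le0,\qquad\cM[z-2z^2]\ge\big(\tfrac32-\nu\big)z^2-Cz^3 .$$
As $\nu<1$, the function $z-2z^2$ is a supersolution where $z$ is small.

Fix $\delta\in(0,1)$, and let $z_\pm=(1\pm\delta)t^\nu\cF$. On the set $\{t^\nu\cF=\eta\}$ we have $\kappa_p\xi^{-k}\to\eta$ as $t\to0$, by \eqref{eqn-cF}. So by Lemma \ref{lem-edge} we can fix a small $\eta$, and then $t_2>0$, such that
\begin{equation}\label{eqn-sand}
z_-\le f\le z_+-2z_+^2
\end{equation}
on this set for $t\le t_2$. We claim that \eqref{eqn-sand} holds in the whole region $\{t^\nu\cF\le\eta,\ t\le t_2\}$.

In this region $f\le2\eta$, because $f$ is subharmonic and tends to zero at infinity. If $f_1$ is either of the two barriers and $Q=f-f_1$, then
$$\cM[f]-\cM[f_1]=e^{-f}\big(tQ_t+(e^Q-1)(1-t\partial_tf_1)\big)-\tfrac12\Delta_hQ .$$
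For small $\eta$, the coefficient $(e^Q-1)(1-t\partial_tf_1)/Q$ is at least $3/4$. Hence $t^{1/2}Q$ has no interior positive maximum for the upper barrier, and no interior negative minimum for the lower one. It tends to zero uniformly as $t\to0$ and as $|x|\to\infty$. This proves the claim.

Thus for $t\le t_2$ the upper and lower limits of $t^{-\nu}\sigma^kf$ lie in $[(1-\delta)A,(1+\delta)A]$. By Lemma \ref{lem-cons} they do so for all $t<T$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Proofs of Theorems \ref{Mth1} and \ref{Mth2}}

We no longer normalize $\rho$.

\begin{proof}[Proof of Theorem \ref{Mth1}]
For compact $K$, all the assertions follow from Propositions \ref{prop-zero} and \ref{prop-inner}, since
\begin{equation}\label{eqn-U0}
\sup U(\cdot,t)=U(0,t)=\frac{2\e^2}{t\rho^2}\,e^{-2t/\e}.
\end{equation}

Let $K$ be unbounded, and put $t_1=T/2$. By \cite[Theorem 1.1]{TY1}, a solution on the unit disc with smooth initial data of mass at most $2\pi t$ is bounded by $Ct$ at the center at time $t$. Applying this on distant discs, from time $T/4$, shows that $u(\cdot,t_1)$ is bounded.

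Fix any $\rho_0>0$. We claim that there are bounded, radially non-increasing data of mass $4\pi T$ with support $\overline B_{\rho_0}$, whose maximal solution $\hat u$ satisfies
\begin{equation}\label{eqn-conc}
\int_Eu(x,t_1)\,dx\le\int_{B_r}\hat u(x,t_1)\,dx\qquad\mbox{whenever }|E|=\pi r^2 .
\end{equation}
Restrict $\mu$ to a disc so large that the resulting solution lives beyond $t_1$ and has $\rho>\rho_0$. By comparison and Proposition \ref{prop-zero},
$$u(x,t_1)\ge\frac{2t_1}{|x|^2\log^2(|x|/\rho_0)}\qquad\mbox{for large }|x| .$$
Every $\hat u$ of the stated kind satisfies the opposite inequality for $|x|>\rho_0$. The total masses are equal and $u(\cdot,t_1)$ is positive, so \eqref{eqn-conc} holds for $r\ge r_1$, with $r_1$ independent of $\hat u$.

For $r\le r_1$, the left side of \eqref{eqn-conc} is at most $\min(Cr^2,2\pi T-2\eta)$ for some $\eta>0$. Let the data consist of mass $\eta$ spread uniformly over $B_{\rho_0}$ and mass $4\pi T-\eta$ spread uniformly over $B_{1/n}$. Then $\hat u(x,t_1)\ge n^2u_1(nx,t_1)$, where $u_1(\cdot,t_1)$ is a fixed positive function of mass $2\pi T-\eta$. For large $n$ this proves the claim.

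We now use the concentration comparison theorem \cite{V}. For an equation $z_t=\Delta\phi(z)$ with $\phi$ increasing and $\phi(0)=0$, it states that non-negative, radially non-increasing $L^1$ solutions remain so, and that the relation \eqref{eqn-conc} between an $L^1$ solution and such a radial one persists in time. We apply it with $\phi(z)=\log(1+z/\beta)$, $\beta>0$. The functions $z+\beta$ are then complete solutions of $u_t=\Delta\log u$. By Theorem \ref{thm-TY} they decrease to the maximal solutions as $\beta\to0$. It follows that $\hat u$ is radially non-increasing, and that $\sup u(\cdot,t)\le\hat u(0,t)$ for $t\ge t_1$. By the compact case, the upper limit in \eqref{eqn-rate} is at most $2e^2/(T\rho_0^2)$. Since $\rho_0$ is arbitrary, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mth2}]
Part (i) follows from Propositions \ref{prop-zero} and \ref{prop-sqrt} and Lemma \ref{lem-lower}. Part (ii) follows from Propositions \ref{prop-A} and \ref{prop-inner}.

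For (iii) we may assume that $\omega$ is non-decreasing. Let $r_j\uparrow1$, and let $\chi_j$ be a smooth function which is positive in $B_{r_j}$ and zero outside. We take $u_0=\sum\delta_j\chi_j$, with $\delta_j>0$ chosen inductively. Let $u_j$ be the solution whose data are the $j$-th partial sum, and let $T_j$ be its extinction time. Its support has $\rho=r_j$. Write $U_T(t)$ for the expression \eqref{eqn-U0} with $\rho=1$. By Theorem \ref{Mth1} there is $t_j\in(T_j-1/j,T_j)$ such that
$$u_j(0,t_j)>r_j^{-1}\,U_{T_j}(t_j),\qquad j\,\omega\big(2(T_j-t_j)\big)<r_j^{-1}-1 .$$
Choose the later coefficients so small that the series converges in $C^\infty$, that $T-t_j\le2(T_j-t_j)$, and that the first inequality remains true with $T$ in place of $T_j$. The support of $u_0$ is the closed unit disc, and $u\ge u_j$. Hence $u(0,t_j)/U(0,t_j)-1>j\,\omega(T-t_j)$ for all $j$.
\end{proof}

\end{document}
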